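# A short proof of Gong's theorems on reversible maps with an integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong proved that the normalization of a reversible analytic map at an elliptic fixed point can diverge even when the map has an analytic first integral. For an explicit family of such maps he constructed infinitely many functionally independent obstructions to convergence. We obtain this result from one application of the contraction principle. We then deduce his theorem on flat hyperbolic surfaces in $\mathbb C^2$ from the same family, with no further estimates.

## 1. Statements and earlier work

Fix an integer $s\ge1$ and $\alpha\in(0,2\pi)$ with $\alpha/2\pi$ irrational. Let
$$
\Sigma=\{a=(a_{pq})_{p,q\ge0,\ p+q>2s}:\ a_{qp}=\overline{a_{pq}},\ |a_{pq}|<1\}.
$$
For $a\in\Sigma$ and $0\le r<1$, the function
$$
A(r,x)=\sum_{p+q>2s}a_{pq}\,(re^{ix})^p(re^{-ix})^q
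$$
is real. Put
$$
\psi_a(re^{ix})=re^{i(x+A(r,x))},\qquad T(z)=ze^{i(\alpha+|z|^{2s})},\qquad \tau(z)=\bar z .
$$
For $r\le 1/4$ we have $|\partial_xA|\le\sum_{k\ge3}k(k+1)4^{-k}<1$. So $\psi_a$ is a real analytic diffeomorphism of the disc $|z|<1/4$. Gong's family is
$$
\varphi_a=\psi_a\,T\,\tau\,\psi_a^{-1}\,\tau .
$$
The map $\varphi_a$ is reversible, being the product of the involutions $\psi_aT\tau\psi_a^{-1}$ and $\tau$. It maps each circle $|z|=r$ to itself and preserves its orientation. In particular, $|z|^2$ is a first integral.

As in Gong's paper [4], a *power series in $a$* is a series in all the $a_{pq}$, regarded as independent variables. Theorem numbers from [4] refer to its arXiv version.

**Theorem A** (Gong [4, Theorem 1.2]). *For every sufficiently large prime $n$ there is a power series $H_n(a)$, absolutely convergent when all $|a_{pq}|\le1$ and real on $\Sigma$, with the following properties.*

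1. *If $a\in\Sigma$ and $H_n(a)\ne0$, there is a closed interval $I_n\subset\big(0,\,2(2\pi/n)^{1/(2s)}\big)$ of positive length such that $\varphi_a^n$ has a fixed point on $|z|=r$ for every $r\in I_n$.*
2. *The $H_n$ are functionally independent. In fact, any $k$ of them are local coordinates at $0$ on a suitable $k$-dimensional real linear slice of $\Sigma$.*
3. *If $a_{pq}=t$ for all $p,q$, then for all but countably many $t\in(-1,1)$ every $H_n(a)$ is nonzero.*

Enumerating the primes turns (1) and (2) into Gong's statement. Part (3) is a small addition that supplies examples.

**Theorem B** (Gong [4, Theorem 1.1]). *If $a\in\Sigma$ and $H_n(a)\neq0$ for infinitely many $n$, then no analytic change of coordinates conjugates $\varphi_a$ to $T$. Indeed, no germ of homeomorphism of $(\mathbb R^2,0)$ does so.*

Call $c\in\mathbb C$ *exceptional* if $c\lambda^2-\lambda+c=0$ for some root of unity $\lambda$. There are countably many exceptional numbers. For non-exceptional $\gamma>1/2$, Moser and Webster [6] showed that a real analytic surface
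$$
z_2=z_1\bar z_1+\gamma(z_1^2+\bar z_1^2)+O(|z_1|^3) \tag{1}
$$
is formally equivalent to a normal form
$$
\operatorname{Im}z_2=0,\qquad z_2=z_1\bar z_1+\Gamma(z_2)(z_1^2+\bar z_1^2), \tag{2}
$$
where $\Gamma(t)=\gamma$ or $\Gamma(t)=\gamma\pm t^k$.

**Theorem C** (Gong [4, Theorem 1.3]). *For every non-exceptional $\gamma>1/2$ there is a real analytic surface (1), contained in $\{\operatorname{Im}z_2=0\}$, that no biholomorphic germ of $(\mathbb C^2,0)$ maps into a surface (2). Here $\Gamma$ may be any real convergent series with $\Gamma(0)=\gamma$.*

### Earlier work

Gong's argument follows a scheme of Siegel [8] and Rüssmann [7], which draws obstructions to convergence from periodic orbits. I know of no other proof of these theorems. The 2026 survey [5] states Theorem C and describes the original argument.

Chenciner, Sauzin, Sun and Wei [3] study maps preserving the foliation by circles and relate their normalization to Arnold tongues. Anastassiou [1] gives a short argument that $z\mapsto ze^{i(\alpha+\operatorname{Re}z)}$ is not conjugate to a twist map. That argument uses the fact that the angular map is entire, and does not address reversibility or the obstructions $H_n$.

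### What is new

The contribution is the proof. It replaces the steps of [4] as follows.

| In [4] | Here |
|---|---|
| Majorants for the complex iterates, Rouché's theorem, a residue formula, and further majorants for the dependence on $a$ and for $\psi_a^{-1}$ (§§3–4) | One fixed-point equation, $y=F(y,a)$, and one estimate, (6) |
| A Laurent coefficient of a holomorphic curve of periodic points (§5) | A comparison of two real orbits of prime period |
| A second family of maps, a second-order expansion of its periodic curves, and the Moser–Webster correspondence (§6) | The graph of the integral of $\varphi_a$, and a three-term linear recurrence |

The main device is a choice of unknowns in which the orbit closes automatically and $\psi_a^{-1}$ never appears. Solving for them in an algebra of absolutely convergent series gives existence and convergence together. Gong's auxiliary descriptions of the complex periodic points are not needed, and we do not reprove them. No result of the cited papers is used in the proofs.

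Several ideas are borrowed. Showing that the radius varies along a curve of periodic points is Gong's idea. Solving for a whole orbit at once is standard in theorems of Birkhoff–Lewis type; see, for example, [2]. Building a surface from invariant functions of two involutions is due to Moser and Webster [6].

## 2. Proof of Theorem A

For a power series $P$ in countably many variables, let $\|P\|$ be the sum of the absolute values of its coefficients. The series of finite norm form a commutative Banach algebra. They converge absolutely at every point whose coordinates have modulus at most $1$, and evaluation at such a point is a continuous homomorphism.

**Lemma 1.** *Let $F_1,\dots,F_n$ be power series in $y=(y_1,\dots,y_n)$ and $a$, with $\|F_j\|\le\frac12$. Then $y=F(y,a)$ has a solution by power series $Y_j(a)$ with $\|Y_j\|\le\frac12$. The iterates $Y^{0}=0$, $Y^{l+1}=F(Y^l,a)$ satisfy $\|Y^l_j\|\le\frac12$ and $\|Y_j-Y_j^l\|\le2^{-l}$.*

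*Proof.* The map $Y\mapsto F(Y,a)$ sends the ball $\max_j\|Y_j\|\le\frac12$ into itself. On this ball a monomial of degree $d$ in $y$ has Lipschitz constant at most $d\,2^{1-d}\le1$, as one sees by changing one factor at a time. Summing over the monomials of $F_j$ shows that the map has Lipschitz constant at most $\frac12$. Apply the contraction principle. ∎

### Step 1. The equation of a periodic orbit

The definition of $\varphi_a$ gives $\varphi_a\circ(\tau\psi_a\tau)=\psi_aT$. So on the circle of radius $r$, the map $\varphi_a$ acts on angles by
$$
x-A(r,-x)\ \longmapsto\ x'+A(r,x'),\qquad\text{where } x'=x+\alpha+r^{2s}. \tag{3}
$$

Let $n>2s$ be a prime with $\alpha+2\pi/n<2\pi$. Let $\nu$ be the least integer multiple of $2\pi/n$ exceeding $\alpha$. Then $0<\nu<2\pi$, so $e^{i\nu}$ is a primitive $n$-th root of unity. Put
$$
\delta=\nu-\alpha\in(0,2\pi/n),\qquad \rho=\delta^{1/(2s)} .
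$$
Thus $T$ rotates the circle of radius $\rho$ by $\nu$. We look for periodic orbits of $\varphi_a$ near this circle.

Fix $\theta\in\mathbb R$. For $y\in[-\frac12,\frac12]^n$ and $0\le j\le n$, define
$$
m=\frac{y_1+\dots+y_n}{n},\qquad r=\rho\,(1-m)^{1/(2s)},\qquad x_j=\theta+j\nu+\delta\,(y_1+\dots+y_j-jm). \tag{4}
$$
Then $\rho/2\le r\le2\rho$, and we take $n$ so large that $2\rho<1/4$. Since $\alpha+r^{2s}=\nu-\delta m$, we have, for every $y$,
$$
x_{j-1}+\alpha+r^{2s}=x_j-\delta y_j,\qquad x_n\equiv x_0 \pmod{2\pi}.
$$
Consider the equations
$$
y_j=F_j(y,a):=\frac{A(r,\,x_j-\delta y_j)+A(r,-x_j)}{\delta},\qquad 1\le j\le n. \tag{5}
$$
If they hold, then by (3) the angle $x_{j-1}-A(r,-x_{j-1})$ is mapped to
$$
x_j-\delta y_j+A(r,x_j-\delta y_j)=x_j-A(r,-x_j).
$$
Hence *every solution $y\in[-\frac12,\frac12]^n$ of (5) gives a fixed point of $\varphi_a^n$ on the circle of radius $r$.*

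### Step 2. The estimate

Regard (4) and the $F_j$ as power series in $(y,a)$. We have $(1-t)^{1/(2s)}=1-\sum_{k\ge1}c_kt^k$ with $c_k>0$, and letting $t\uparrow1$ gives $\sum c_k=1$. Since $\|m\|=1$, it follows that $\|r\|\le2\rho$.

If $x$ is $x_j$ or $x_j-\delta y_j$, then $x$ is the real constant $\theta+j\nu$ plus a linear form in $y$ of norm at most $2n\delta<4\pi$. Therefore $\|re^{\pm ix}\|\le2e^{4\pi}\rho$. There are $k+1$ pairs $(p,q)$ with $p+q=k$, so
$$
\|F_j\|\le\frac{2}{\rho^{2s}}\sum_{k>2s}(k+1)\,(2e^{4\pi}\rho)^k=O(\rho). \tag{6}
$$
Now $\rho\to0$ as $n\to\infty$. So for all large $n$ we have $\|F_j\|\le\frac12$ for every $j$ and $\theta$, and Lemma 1 gives a solution $Y_\theta(a)$ of (5).

Fix $a\in\Sigma$. Then $F$ is real and continuous in $(\theta,y)\in\mathbb R\times[-\frac12,\frac12]^n$. So the iterates of Lemma 1, evaluated at $a$, are real and continuous in $\theta$. The same holds for their uniform limit $Y_\theta(a)\in[-\frac12,\frac12]^n$.

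### Step 3. The obstruction

Let $m_\theta(a)$ and $r_\theta(a)$ be the values of $m$ and $r$ at $y=Y_\theta(a)$. Define
$$
H_n(a)=m_0(a)-m_\pi(a).
$$
This is a power series of norm at most $1$, and it is real on $\Sigma$.

If $a\in\Sigma$ and $H_n(a)\ne0$, then $r_0(a)\ne r_\pi(a)$. By continuity,
$$
I_n=\{r_\theta(a):0\le\theta\le\pi\}\subset[\rho/2,\,2\rho]
$$
is a closed interval of positive length. By Step 1, each circle with radius in $I_n$ contains a fixed point of $\varphi_a^n$. This proves part (1).

### Step 4. The linear part

Every monomial of $F$ has degree one in $a$. Hence $Y_\theta(0)=0$, and the linear part of $Y_\theta$ is $F(0,a)$, where
$$
F_j(0,a)=2\sum_{p+q>2s}\rho^{p+q-2s}\,a_{pq}\cos\big((p-q)(\theta+j\nu)\big).
$$
The average of $\cos(k(\theta+j\nu))$ over $1\le j\le n$ is $\cos k\theta$ if $n$ divides $k$, and is $0$ otherwise. Take $\theta=0$ and $\theta=\pi$ and subtract. Since $n$ is odd, we get
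$$
H_n(a)=4\sum_{p-q\ \text{an odd multiple of}\ n}\rho^{p+q-2s}\,a_{pq}\ +\ (\text{terms of degree}\ge2). \tag{7}
$$

Given distinct large primes $n_1,\dots,n_k$, restrict to the slice on which $a_{n_i,0}=a_{0,n_i}=t_i\in(-1,1)$ and all other entries vanish. No $n_i$ divides another. So by (7), the Jacobian matrix $(\partial H_{n_i}/\partial t_j)$ at $0$ is diagonal with positive diagonal entries. This proves part (2).

If all $a_{pq}$ equal $t$, then $H_n$ is holomorphic in $|t|<1$, and by (7) its derivative at $0$ is positive. So each $H_n$ vanishes for at most countably many $t$. This proves part (3). ∎

## 3. Proof of Theorem B

Both remaining theorems follow from the next lemma. It rests on a classical observation about circle maps, which is also used in [1, §4].

**Lemma 2.** *Let $a\in\Sigma$, with $H_n(a)\neq0$ for infinitely many $n$. Let $G$ be a continuous complex-valued function on a small disc centred at $0$, with $G\circ\varphi_a^2=G$. Suppose that the values of $G$ at the nonzero periodic points of $\varphi_a$ lie in a countable set $E$. Then on some open annulus $G$ is constant, with value in $E$.*

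*Proof.* Choose $n$ with $H_n(a)\ne0$ so large that the annulus $R=\{z:|z|\in I_n\}$ lies in the disc. On each circle of $R$, the map $\varphi_a^{2n}$ preserves orientation and has a fixed point. Cutting the circle there gives an increasing homeomorphism of a compact interval. Each of its orbits is monotone, and so converges to a fixed point. Since $G$ is continuous and constant along these orbits, $G(R)\subset E$. A connected countable subset of $\mathbb C$ is a single point. ∎

Suppose that $\Phi\varphi_a=T\Phi$ for a germ of homeomorphism $\Phi$ of $(\mathbb R^2,0)$. Then $G=|\Phi|$ is invariant under $\varphi_a$. If $z\ne0$ is periodic for $\varphi_a$, then $\Phi(z)\neq0$ is periodic for $T$, so $\alpha+G(z)^{2s}\in2\pi\mathbb Q$. By Lemma 2, $\Phi$ maps an open annulus into a circle. This is impossible for a homeomorphism. ∎

## 4. Proof of Theorem C

### Construction of the surface

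Choose $\alpha\in(\pi/2,\pi)$ with $2\gamma\cos\alpha=-1$. Then $-e^{i\alpha}$ is a root of $\gamma\lambda^2-\lambda+\gamma$, so $\alpha/2\pi$ is irrational. Take $s=1$, and use Theorem A(3) to choose $a\in\Sigma$ with every $H_n(a)\ne0$. The involutions
$$
\sigma=\psi_aT\tau\psi_a^{-1},\qquad \sigma'=\tau\sigma\tau
$$
preserve $|z|^2$, and their product is $S:=\sigma\sigma'=\varphi_a^2$.

Put $c=1/(\sqrt\gamma\,\sin\alpha)$. The function
$$
\ell(z)=c\operatorname{Re}\big(ze^{-i(\alpha+|z|^2)/2}\big)
$$
is invariant under $T\tau$. Hence the real analytic functions
$$
u=\ell\circ\psi_a^{-1},\qquad v=u\circ\tau
$$
are invariant under $\sigma$ and $\sigma'$, respectively. At $z=re^{ix}$, their linear parts are $u_1=cr\cos(x-\alpha/2)$ and $v_1=cr\cos(x+\alpha/2)$. These are linearly independent, and
$$
u_1v_1+\gamma(u_1^2+v_1^2)=\gamma\,(u_1^2+v_1^2-2u_1v_1\cos\alpha)=\gamma c^2r^2\sin^2\alpha=r^2 .
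$$
So $(u,v)$ are analytic coordinates at $0$, in which
$$
|z|^2=K(u,v)=uv+\gamma(u^2+v^2)+(\text{terms of degree}\ge3).
$$
The convergent series $K$ has real coefficients. It is symmetric, because $\tau$ exchanges $u$ and $v$ and preserves $|z|^2$. Thus $K(z_1,\bar z_1)$ is real, and
$$
M:\quad z_2=K(z_1,\bar z_1)
$$
is a surface of the form (1) contained in $\{\operatorname{Im}z_2=0\}$.

### The surface cannot be normalized

Suppose that a biholomorphic germ $(f,h)$ maps $M$ into a surface (2). Both surfaces are tangent to $\{z_2=0\}$ at $0$, so $b=\partial f/\partial z_1(0)\ne0$. Let $\bar f$ and $\bar h$ denote the series with conjugated coefficients.

Pulled back to $M$, the two equations (2) are identities of convergent power series in $(z_1,\bar z_1)$. We may therefore substitute $(u(z),v(z))$ for $(z_1,\bar z_1)$. With
$$
U=f(u,|z|^2),\qquad V=\bar f(v,|z|^2),\qquad L=h(u,|z|^2),\qquad G=\Gamma(L),
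$$
the identities become
$$
L=\bar h(v,|z|^2),\qquad L=UV+G\cdot(U^2+V^2). \tag{8}
$$
Thus $U,L,G$ are invariant under $\sigma$, and $V,L,G$ are invariant under $\sigma'$. In particular, $G\circ S=G$. Moreover $(U,V)=(bu,\bar bv)+O(|z|^2)$, so $z\mapsto(U,V)$ is injective on a small disc centred at $0$. We work on that disc.

Compose the second identity in (8) with $\sigma$ and subtract the original. This gives
$$
(V\circ\sigma-V)\,\big(U+G\cdot(V+V\circ\sigma)\big)=0 .
$$
The first factor is not identically zero, because $(U,V)$ is injective, $U\circ\sigma=U$ and $\sigma\ne\mathrm{id}$. By analyticity the second factor vanishes. The same argument applies to $\sigma'$, so
$$
U+G\cdot(V+V\circ\sigma)=0,\qquad V+G\cdot(U+U\circ\sigma')=0 .
$$
Compose the first of these with $\sigma'$, and use $U\circ\sigma'=U\circ S$ in both:
$$
U\circ S+G\cdot(V+V\circ S)=0,\qquad V+G\cdot(U+U\circ S)=0 .
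$$
It follows that the sequence $(w_j)=\big(U(z),V(z),U(Sz),V(Sz),\dots\big)$ satisfies the linear recurrence
$$
G(z)\,w_{j+1}+w_j+G(z)\,w_{j-1}=0 .
$$

If $z\ne0$ is a periodic point of $\varphi_a$, this sequence is periodic and not identically zero. Taking its discrete Fourier transform gives a root of unity $\mu$ with $G(z)\mu^2+\mu+G(z)=0$. With $\lambda=-\mu$, this says that $G(z)$ is exceptional.

By Lemma 2, $G$ equals an exceptional constant on an open annulus. Being real analytic, it equals that constant on the whole disc. But $G(0)=\gamma$ is not exceptional. This contradiction proves Theorem C. ∎

## References

1. S. Anastassiou, *On normal forms and first integrals of planar maps at elliptic fixed points*, arXiv:2609.21417 (2026).
2. M. Berti, L. Biasco and E. Valdinoci, *Periodic orbits close to elliptic tori and applications to the three-body problem*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (5) **3** (2004), 87–138.
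3. A. Chenciner, D. Sauzin, S. Sun and Q. Wei, *Elliptic fixed points with an invariant foliation: some facts and more questions*, arXiv:2111.07714 (2021).
4. X. Gong, *Fixed points of elliptic reversible transformations with integrals*, Ergodic Theory Dynam. Systems **16** (1996), 683–702; arXiv:math/9506201.
5. X. Gong and L. Stolovitch, *A survey on normal forms of real submanifolds with CR singularity*, arXiv:2605.13157 (2026).
6. J. K. Moser and S. M. Webster, *Normal forms for real surfaces in $\mathbb C^2$ near complex tangents and hyperbolic surface transformations*, Acta Math. **150** (1983), 255–296.
7. H. Rüssmann, *Über die Existenz einer Normalform inhaltstreuer elliptischer Transformationen*, Math. Ann. **137** (1959), 64–77.
8. C. L. Siegel, *Über die Existenz einer Normalform analytischer Hamiltonscher Differentialgleichungen in der Nähe einer Gleichgewichtslösung*, Math. Ann. **128** (1954), 144–170.
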